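\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}

\def\La{\Lambda}
\def\bZ{{\mathbb Z}}
\def\uw{{\underline w}}
\def\uy{{\underline y}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The Hasse quiver presentation]{A short proof of the Hasse quiver presentation of Hecke endomorphism algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip16pt

\begin{abstract}
Hecke endomorphism algebras play the part of $q$-Schur algebras for arbitrary Coxeter groups. J. Du, B. T. Jensen and X. Su proved that, over a suitable localisation of $\bZ[q]$, such an algebra is the path algebra of a Hasse quiver modulo idempotent, sandwich and extended braid relations. We give a short proof of their theorem by writing down the inverse of the natural homomorphism. The only step which is not formal, the recovery of the usual braid relations, follows from the linear independence of the standard basis of the Hecke algebra. Neither auxiliary quivers nor Kazhdan--Lusztig theory are needed. As an application, we recover the presentation of the 0-Hecke endomorphism algebra.
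\end{abstract}

\maketitle

\section{Introduction}

R. Dipper and G. James \cite{DJ} defined the $q$-Schur algebra as the endomorphism algebra of a sum of $q$-permutation modules for the Hecke algebra of a symmetric group. The same definition makes sense for any Coxeter group, with one module for each finite standard parabolic subgroup. The resulting Hecke endomorphism algebras occur in the work of J. Du, B. Parshall and L. Scott \cite{DPS} on stratifications, and in that of G. Williamson \cite{Wi} on singular Soergel bimodules.

In type $A$, generators and relations can be obtained from the quantum group, as was done by S. Doty and A. Giaquinto \cite{DG}. For dihedral groups, a quiver presentation is due to B. Elias \cite[Prop.~2.20]{El}. J. Du, B. T. Jensen and X. Su \cite[Th.~5.1]{DJS} treated all Coxeter groups at once, over a localisation $R$ of $\bZ[q]$ in which the Poincar\'e polynomials are units. Their generators are the arrows of a Hasse quiver. More recently, B. Elias and H. Ko \cite{EK} presented the singular Coxeter monoid, which corresponds to $q=0$, by the same generators and different relations. They also identified it with the idempotent completion of the Coxeter monoid.

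The proof in \cite{DJS} reaches the Hasse quiver through a chain of presentations. It starts from a quiver with loops, eliminates the loops, changes the generators, and then compares two ideals of relations. The comparison uses a second presentation of the Hecke algebra $H$, in the Kazhdan--Lusztig generators, and an identification of $H$ with a centraliser subalgebra of the quiver algebra.

We work with the Hasse quiver from the outset. Let $A$ be the algebra defined by this quiver and its relations, and let $\phi$ be the natural map from $A$ to the endomorphism algebra. The point is to put $\phi$ to use before it is known to be injective. It is visibly injective on the span of the words of length less than $m_{s,t}$ in two Hecke generators, and the defining relations place the difference of the two sides of a braid relation in this span. So the braid relations hold in $A$, and we never have to compute the coefficients of the extended braid relations. This gives a homomorphism $\theta:H\to A$, and the inverse of $\phi$ is then
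$$h\longmapsto \delta_I\,\theta(h)\,\upsilon_J,$$
where $\delta_I$ and $\upsilon_J$ are shortest paths from and to the vertex $\emptyset$.

This last formula is a standard device of Morita theory (see, e.g., \cite[\S7]{DDY} for Morita equivalences between Schur and Hecke algebras). It appears as a linear map, for the quiver with loops, in the proof of \cite[Lem.~3.2]{DJS}. The elements $\tau_s$ below, and the fact that the braid relations come from the relations of rank 2, are also taken from \cite{DJS}. Our contribution is the argument for that fact, and the observation that it makes the intermediate presentations unnecessary.

Section 2 collects what is needed to state the theorem. The proof is in Section 3 (see Theorem \ref{main} and Corollary \ref{star}), and in Section 4 we put $q=0$. We do not consider the presentations over $\bZ[q]$ found in \cite[\S\S7--8]{DJS} for some groups of small rank.

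\section{Hecke algebras and parabolic idempotents}

Let $(W,S)$ be a Coxeter system with length function $\ell$ and Bruhat order $\leq$, and let $m_{s,t}$ be the order of $st$. The group $W$ may be infinite. We take $S$ to be finite (but see Remark \ref{general}). Let $\La$ be the set of all $I\subseteq S$ for which $W_I=\langle I\rangle$ is finite, and let $w_I$ be the longest element of such a $W_I$.

The Hecke algebra $H_q$ is the $\bZ[q]$-algebra with generators $T_s$, $s\in S$, and relations
\begin{itemize}
\item[(H1)] $(T_s+1)(T_s-q)=0$;
\item[(H2)] $\cdots T_sT_tT_s=\cdots T_tT_sT_t$, with $m_{s,t}$ factors on each side, whenever $s\ne t$ and $m_{s,t}<\infty$.
\end{itemize}
It is free with basis $\{T_w\}_{w\in W}$, where $T_w$ is the product of the generators along any reduced expression of $w$ (see \cite[Ch.~IV, \S2, Ex.~23]{Bo} or \cite[Ch.~7]{Hu}). For $s\in S$ and $I\in\La$, put
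$$x_s=T_s+1,\qquad x_I=\sum_{w\in W_I}T_w,\qquad \pi(I)=\sum_{w\in W_I}q^{\ell(w)}.$$

\begin{definition}
The \emph{Hecke endomorphism algebra} of $W$ is
$$E_q=\End_{H_q}\Big(\bigoplus_{I\in\La}x_IH_q\Big).$$
\end{definition}

{\it From now on, $R$ is the ring obtained from $\bZ[q]$ by inverting every polynomial whose constant term is $1$, and}
$$H=R\otimes_{\bZ[q]}H_q,\qquad E=R\otimes_{\bZ[q]}E_q,\qquad p_I=x_I/\pi(I)\in H.$$

For $s\in J$, grouping the elements of $W_J$ into cosets of $\{1,s\}$ shows that $x_J$ is divisible by $x_s$ on either side. So $T_sx_J=qx_J=x_JT_s$ by (H1), and therefore
\begin{equation}\label{absorb}
p_Ip_J=p_J=p_Jp_I\qquad\text{for }I\subseteq J.
\end{equation}
In particular, each $p_I$ is an idempotent, and $p_\emptyset=1$.

A homomorphism $x_JH\to x_IH$ is determined by the image of $x_J$, which lies in $x_IH_q$ once a denominator is cleared. As these modules have no $\bZ[q]$-torsion, it follows that
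$$E=\bigoplus_{I,J\in\La}\Hom_H(p_JH,p_IH)\cong\bigoplus_{I,J\in\La}p_IHp_J.$$
For $h\in p_IHp_J$, write $[h]_{I,J}\in E$ for the map $p_JH\to p_IH$, $x\mapsto hx$. These elements multiply like matrices: $[h]_{I,J}[h']_{K,L}$ is $[hh']_{I,L}$ if $J=K$, and is $0$ otherwise. We identify $h\in H$ with $[h]_{\emptyset,\emptyset}$.

The relations of the next section involve an expression for $x_I$ in the $x_s$. In \cite[Lem.~2.6]{DJS} this is obtained from the Kazhdan--Lusztig basis. For completeness, we give an elementary argument. For a word $\uw$ in $S$, let $x_\uw$ be the corresponding product of the $x_s$, and write $\uy<\uw$ if $\uy$ is a proper subsequence of $\uw$.

\begin{lemma}\label{expand}
If $\uw$ is a reduced expression of $w_I$, then there are $a_\uy\in\bZ[q]$ with
$$x_I=x_\uw+q\sum_{\uy<\uw}a_\uy x_\uy.$$
\end{lemma}

\begin{proof}
Modulo $q$, the product $x_sT_y$ is $T_y+T_{sy}$ if $sy>y$, and is $0$ otherwise. If $sv>v$, the lifting property \cite[Prop.~2.2.7]{BB} shows that $\{z\mid z\le sv\}$ is the disjoint union of the pairs $\{y,sy\}$ with $y\le v$ and $sy>y$. By induction, $x_{\underline v}\equiv\sum_{y\le v}T_y$ for every reduced expression $\underline v$ of any $v\in W$. Since $T_{w_I}$ has coefficient $1$ in both $x_I$ and $x_\uw$, their difference is $q$ times a combination of the $T_y$ with $y<w_I$. Each such $y$ has a reduced expression $\uy<\uw$ by the subword property \cite[Th.~2.2.2]{BB}. Now substitute $T_s=x_s-1$.
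\end{proof}

Write $I\sqsubset J$ if $J$ is obtained from $I$ by adding one new element. A total ordering of $I\in\La$ is the same as a chain
$$I_\bullet:\ \emptyset=I_0\sqsubset I_1\sqsubset\dots\sqsubset I_n=I.$$
For each ordering, choose a reduced expression $\uw$ of $w_I$ which ends in a reduced expression of $w_{I_i}$ for every $i$. Choose also any coefficients as in Lemma \ref{expand}, for instance those of \cite{DJS}. They define a polynomial in noncommuting variables $X_s$, $s\in I$,
\begin{equation}\label{poly}
f_{I_\bullet}(X)=X_\uw+q\sum_{\uy<\uw}a_\uy X_\uy,\qquad\text{with}\quad f_{I_\bullet}(x)=x_I.
\end{equation}
Note that, for the two orderings of $I=\{s,t\}$, the words $\uw$ are the two alternating words of length $m_{s,t}$.

\section{The presentation by the Hasse quiver}

The \emph{Hasse quiver} $\tilde Q$ has vertex set $\La$ and, for each pair $I\sqsubset J$ in $\La$, two arrows
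$$\upsilon_{I,J}:J\to I\qquad\text{and}\qquad\delta_{J,I}:I\to J.$$
In the path algebra $R\tilde Q$, paths are composed from right to left, and $e_I$ is the trivial path at $I$. Put
$$\chi_s=(q+1)\upsilon_{\emptyset,\{s\}}\delta_{\{s\},\emptyset}\qquad(s\in S).$$
Polynomials in the $\chi_s$ are evaluated in the algebra $e_\emptyset R\tilde Qe_\emptyset$, whose identity is $e_\emptyset$.

For example, if $S=\{s,t\}$ and $m_{s,t}=3$, then $\tilde Q$ is
$$\xymatrix@R=1.4pc{
&\emptyset\ar@<.5ex>[dl]\ar@<.5ex>[dr]&\\
\{s\}\ar@<.5ex>[ur]\ar@<.5ex>[dr]&&\{t\}\ar@<.5ex>[ul]\ar@<.5ex>[dl]\\
&\{s,t\}\ar@<.5ex>[ul]\ar@<.5ex>[ur]&}$$
and for the two orderings of $S$ we may take $f_{S_\bullet}(\chi)$ to be $\chi_s\chi_t\chi_s-q\chi_s$ and $\chi_t\chi_s\chi_t-q\chi_t$.

\begin{theorem}[{\cite[Th.~5.1, Cor.~5.2]{DJS}}]\label{main}
Let $A$ be the quotient of $R\tilde Q$ by the following relations, in which all sets belong to $\La$.
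\begin{itemize}
\item[(J1)] {\sf Idempotent relations}: for $I\sqsubset J$,
$$\delta_{J,I}\upsilon_{I,J}=e_J.$$
\item[(J2)] {\sf Sandwich relations}: for $I\sqsubset J\sqsubset K$ and $I\sqsubset J'\sqsubset K$,
$$\upsilon_{I,J}\upsilon_{J,K}=\upsilon_{I,J'}\upsilon_{J',K},\qquad
\delta_{K,J}\delta_{J,I}=\delta_{K,J'}\delta_{J',I}.$$
\item[(J3)] {\sf Extended braid relations}: for $|I|=n\geq2$ and each ordering $I_\bullet$,
$$\upsilon_{I_0,I_1}\cdots\upsilon_{I_{n-1},I_n}\,\delta_{I_n,I_{n-1}}\cdots\delta_{I_1,I_0}=f_{I_\bullet}(\chi)/\pi(I).$$
\end{itemize}
Then there is an isomorphism of $R$-algebras $\phi:A\to E$ with
$$\phi(e_I)=[p_I]_{I,I},\qquad\phi(\upsilon_{I,J})=[p_J]_{I,J},\qquad\phi(\delta_{J,I})=[p_J]_{J,I}.$$
\end{theorem}

\begin{proof}
(1) \emph{The map $\phi$ exists.} The formulas define a homomorphism on $R\tilde Q$. If one vertex $K$ of a path from $J$ to $I$ contains all its other vertices, then by \eqref{absorb} the path is sent to $[p_K]_{I,J}$. Hence (J1) and (J2) are respected, $\chi_s$ is sent to $x_s$, and both sides of (J3) are sent to $p_I$.

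\smallskip
(2) \emph{Generators of $A$.} Put $\upsilon_\emptyset=\delta_\emptyset=e_\emptyset$ and, for nonempty $I\in\La$, define in $A$
$$\upsilon_I=\upsilon_{I_0,I_1}\cdots\upsilon_{I_{n-1},I_n},\qquad
\delta_I=\delta_{I_n,I_{n-1}}\cdots\delta_{I_1,I_0}.$$
Any two orderings of $I$ are linked by adjacent transpositions, so by (J2) these elements depend only on $I$. By (J1) and step (1),
\begin{equation}\label{split}
\delta_I\upsilon_I=e_I,\qquad\phi(\upsilon_I)=[p_I]_{\emptyset,I},\qquad\phi(\delta_I)=[p_I]_{I,\emptyset}.
\end{equation}
For $I\sqsubset J$ we get $\delta_I\upsilon_J=\delta_I\upsilon_I\upsilon_{I,J}=\upsilon_{I,J}$, and likewise $\delta_J\upsilon_I=\delta_{J,I}$. Thus the $\upsilon_I$ and $\delta_I$ generate $A$.

\smallskip
(3) \emph{The Hecke relations hold in $e_\emptyset Ae_\emptyset$.} Put $\tau_s=\chi_s-e_\emptyset$, so that $\phi(\tau_s)=T_s$. By (J1) we have $\chi_s^2=(q+1)\chi_s$, which is (H1) for $\tau_s$.

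Let $s\neq t$ with $m=m_{s,t}<\infty$, and let $I=\{s,t\}$. Let $V$ be the $R$-span of all products of fewer than $m$ factors from $\{\tau_s,\tau_t\}$, including the empty product $e_\emptyset$. By (H1), the alternating products among them already span $V$. Since $\phi$ sends these to distinct basis elements $T_w$, it is injective on $V$. Now let $b$ and $b'$ be the two alternating products of $m$ factors. On substituting $\chi_s=\tau_s+e_\emptyset$ and $\chi_t=\tau_t+e_\emptyset$ into \eqref{poly}, the two relations (J3) for $I$ give
$$b\equiv\pi(I)\upsilon_I\delta_I\equiv b'\pmod V.$$
So $b-b'\in V$. But $\phi(b-b')=0$ by (H2) in $H$. Hence $b=b'$, which is (H2) for $\tau_s,\tau_t$.

We therefore have an algebra homomorphism $\theta:H\to e_\emptyset Ae_\emptyset$ with $\theta(T_s)=\tau_s$. It satisfies
\begin{equation}\label{theta}
\phi(\theta(h))=h\quad(h\in H),\qquad\theta(p_I)=\upsilon_I\delta_I\quad(I\in\La).
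\end{equation}
The first identity holds on the generators $T_s$. The second follows from $\theta(x_s)=\chi_s$, directly if $|I|\le1$, and by \eqref{poly} and (J3) if $|I|\geq2$.

\smallskip
(4) \emph{The inverse of $\phi$.} Define an $R$-linear map
$$\psi:E\longrightarrow A,\qquad[h]_{I,J}\longmapsto\delta_I\theta(h)\upsilon_J\qquad(h\in p_IHp_J).$$
It is multiplicative, because $\upsilon_J\delta_K=0$ for $J\neq K$, while
$$\theta(h)\upsilon_J\delta_J\theta(h')=\theta(hp_Jh')=\theta(hh').$$
By \eqref{split} and \eqref{theta}, we have $\phi\psi([h]_{I,J})=[p_Ihp_J]_{I,J}=[h]_{I,J}$ and
$$\psi\phi(\upsilon_I)=\theta(p_I)\upsilon_I=\upsilon_I\delta_I\upsilon_I=\upsilon_I,\qquad
\psi\phi(\delta_I)=\delta_I\theta(p_I)=\delta_I\upsilon_I\delta_I=\delta_I.$$
Since the $\upsilon_I$ and $\delta_I$ generate $A$, the maps $\phi$ and $\psi$ are mutually inverse.
\end{proof}

The statement of \cite[Th.~5.1]{DJS} also includes an isomorphism with one of the intermediate algebras of that paper. We did not need this algebra, but the same argument covers it. Let $Q$ be the quiver with vertex set $\La$ and arrows $\upsilon_I:I\to\emptyset$ and $\delta_I:\emptyset\to I$ for $I\ne\emptyset$. In $RQ$, put $\tau_s=(q+1)\upsilon_{\{s\}}\delta_{\{s\}}-e_\emptyset$, and let $\tau_w$ be the product of these elements along a reduced expression of $w$.

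\begin{corollary}\label{star}
Let $B$ be the quotient of $RQ$ by the relations {\rm(H2)} on the $\tau_s$ and the relations
$$\delta_I\upsilon_I=e_I,\qquad\upsilon_I\delta_I=\frac1{\pi(I)}\sum_{w\in W_I}\tau_w\qquad(\emptyset\ne I\in\La).$$
Then $B\cong E\cong A$.
\end{corollary}

\begin{proof}
Put $\upsilon_\emptyset=\delta_\emptyset=e_\emptyset$, so that the $\upsilon_I$ and $\delta_I$ generate $B$. Define $\phi$ on $RQ$ by $\phi(e_I)=[p_I]_{I,I}$ and the formulas in \eqref{split}. It sends $\tau_s$ to $T_s$, and so factors through $B$. The $\tau_s$ satisfy (H1) because $\delta_{\{s\}}\upsilon_{\{s\}}=e_{\{s\}}$, and (H2) by assumption. Thus $\theta$ exists and satisfies \eqref{theta}, and step (4) applies to $B$ word for word.
\end{proof}

\begin{remark}
For $|I|\geq3$, the proof uses (J3) for only one ordering of $I$, so the others may be omitted. For $|I|=2$, one ordering is not enough in general. Let $S=\{s,t\}$ with $m_{s,t}=2$, and consider the idempotent matrices
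$$P_s=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad P_t=\begin{pmatrix}0&0\\1&1\end{pmatrix}.$$
Place $R^2$, $P_sR^2$, $P_tR^2$ and $0$ at the vertices $\emptyset$, $\{s\}$, $\{t\}$ and $S$. Let the arrows $\upsilon$ act by inclusion, and let $\delta_{\{s\},\emptyset}$ and $\delta_{\{t\},\emptyset}$ act by $P_s$ and $P_t$. Then (J1) and (J2) hold. The two relations (J3) read $P_sP_t=0$ and $P_tP_s=0$, and only the first is true.
\end{remark}

\begin{remark}\label{general}
The only property of $R$ used in this section is that every $\pi(I)$ is a unit. So the proof presents $\End_H(\bigoplus_Ix_IH)$ over any commutative $\bZ[q]$-algebra with this property. If $S$ is infinite, then $A$ has no identity element, and the proof identifies it with $\bigoplus_{I,J}\Hom_H(x_JH,x_IH)$.
\end{remark}

\section{The degenerate case}

Let $E_0=\bZ\otimes_{\bZ[q]}E_q$, where $q$ acts on $\bZ$ as $0$. For this algebra the extended braid relations become equalities between paths.

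\begin{corollary}[{\cite[Th.~6.5]{DJS}}]
The algebra $E_0$ is the quotient of $\bZ\tilde Q$ by {\rm(J1)}, {\rm(J2)} and the relations
$$\upsilon_{I_0,I_1}\cdots\upsilon_{I_{n-1},I_n}\,\delta_{I_n,I_{n-1}}\cdots\delta_{I_1,I_0}=\chi_{s_1}\chi_{s_2}\cdots\chi_{s_l}$$
for $I\in\La$ with $|I|=n\geq2$ and each ordering $I_\bullet$. Here $\chi_s=\upsilon_{\emptyset,\{s\}}\delta_{\{s\},\emptyset}$, and $s_1s_2\cdots s_l$ is the reduced expression of $w_I$ chosen for $I_\bullet$.
\end{corollary}

\begin{proof}
The map $q\mapsto0$ extends to a ring homomorphism $R\to\bZ$, so Theorem \ref{main} gives $E_0\cong\bZ\otimes_RE\cong\bZ\otimes_RA$. This homomorphism sends $\pi(I)$ to $1$ and the polynomial \eqref{poly} to $X_\uw$.
\end{proof}

\end{document}
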